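\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
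\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{On associated variety and the Casimir element for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite-dimensional contragredient Lie superalgebra, and let $\bar X_k$ be the variety of self-commuting odd elements of rank at most $k$. Duflo and Serganova proved for $\fgl(m|n)$ that the associated variety of an irreducible finite-dimensional module of degree of atypicality $k$ equals $\bar X_k$. This is now known for every $\fg$.

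We show that neither irreducibility nor finite dimension is needed to reach rank $k$. Let $M$ be any non-zero module in the category $\cO$ on which the quadratic Casimir element is diagonalizable, and let $k$ be the largest degree of atypicality of its composition factors. Then $G_0X_M$ contains an irreducible component of $\bar X_k$. Hence $G_0X_M=\bar X_k$ if $\bar X_k$ is irreducible. In the remaining cases one component is the best possible.

Outside the category $\cO$ the statement is false, even for irreducible modules. For $\fgl(m|n)$ we prove a substitute which holds for all irreducible modules: the depth equals the degree of atypicality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DS} Duflo and Serganova attached to a module $M$ over a Lie superalgebra $\fg$ a subset $X_M$ of the cone of self-commuting odd elements, called the associated variety. Their main result compares $X_M$ with the degree of atypicality. If $\fg$ is contragredient and $M$ admits a central character of degree of atypicality $k$, then $X_M$ lies in the set $\bar X_k$ of elements of rank at most $k$. If moreover $\fg=\fgl(m|n)$ and $M$ is irreducible and finite-dimensional, then $X_M=\bar X_k$.

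They conjectured the same equality for the other contragredient superalgebras. It was proved for $\osp(m|2n)$ in \cite{Ser}, and for the exceptional superalgebras it follows from \cite{Mar}, see \cite[Theorem 6.4]{GHSS}. Later the fibers $M_x$ of irreducible finite-dimensional modules were computed, see \cite{HW,GH}. These works rely on translation functors and on the combinatorics of irreducible modules. In the category $\cO$, associated varieties of Verma modules and of modules of finite projective dimension were studied in \cite{CS,Hir}. Gorelik \cite{GorDepth} introduced the depth of a module and showed that the largest depth in a block of $\cO$ is its degree of atypicality. Unitarizable modules are treated in \cite{SchUnit}.

In this paper we show that the lower bound on the rank comes from a single property of irreducible modules: the quadratic Casimir element acts by a scalar. For every module in $\cO$ with this property, $G_0X_M$ contains an irreducible component of $\bar X_k$. This applies, for example, to all highest weight modules, and to all modules in $\cO$ satisfying the hypothesis of the upper bound of \cite{DS}. The proof is the same for all $\fg$. We construct from $M$ a non-zero module over a Weyl algebra whose characteristic variety is controlled by $X_M$, and then apply Gabber's theorem \cite{Gab}.

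It is natural to ask whether the equality $G_0X_L=\bar X_k$ holds for all irreducible modules $L$. We show that it does not, and we prove that for $\fgl(m|n)$ the degree of atypicality of any irreducible module can still be recovered by taking fibers repeatedly.

The paper is organized as follows. Section 2 contains notation and some known facts. The main theorems (Theorems \ref{main}, \ref{whit} and \ref{depth}) are stated in Section 3. The proof of Theorem \ref{main} occupies Sections 4--7. Section 8 gives an application to Jordan blocks of the Casimir element. Theorems \ref{whit} and \ref{depth} are proved in Sections 9 and 10.

\section{Definitions and basic properties}

Throughout the paper $\fg=\fg_0\oplus\fg_1$ is one of the complex Lie superalgebras
\[
\fgl(m|n),\quad \fsl(m|n)\ (m\ne n),\quad \osp(m|2n),\quad D(2,1;\alpha),\quad F_4,\quad G_3 .
\]
We refer to \cite{Mus} for their structure. Fix an even non-degenerate invariant supersymmetric form $(\cdot,\cdot)$ and a Cartan subalgebra $\fh\subset\fg_0$, with root system $\Delta=\Delta_0\cup\Delta_1$. Let $G_0$ be the simply connected group with Lie algebra $\fg_0$. For a $\fg$-module $M$ put
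\[
X=\{x\in\fg_1\mid [x,x]=0\},\qquad M_x=\Ker x/xM,\qquad X_M=\{x\in X\mid M_x\neq0\}.
\]
The equality $M_x=0$ means that $M$ is free over $\CC[x]/(x^2)$. This property passes to extensions, to direct summands, and to tensor products with arbitrary modules. If $M$ is finite-dimensional, then $G_0X_M=X_M$.

Let $S$ be the collection of all sets of linearly independent, mutually orthogonal isotropic roots. For $A\in S$ let $\Phi(A)$ be the $G_0$-orbit of $\sum_{\alpha\in A}x_\alpha$, where $0\ne x_\alpha\in\fg_\alpha$.

\begin{lemma}[{\cite[Theorem 4.2 and Lemma 4.4]{DS}}]\label{orbits}
Let $A\in S$.
\begin{enumerate}
\item Every $G_0$-orbit in $X$ has the form $\Phi(B)$ with $B\in S$. The number $|B|$ depends only on the orbit, and is called the rank of its elements.
\item The only roots in the linear span of $A$ are those in $A\cup-A$.
\item $\overline{\Phi(A)}=G_0\cdot\bigoplus_{\alpha\in A}\fg_\alpha$.
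\end{enumerate}
\end{lemma}

The largest possible rank is the \emph{defect} of $\fg$. For $k$ not exceeding the defect, let $\bar X_k$ be the set of elements of rank at most $k$. Its irreducible components are the closures of the orbits of rank $k$. These orbits are listed in the proof of \cite[Theorem 4.2]{DS}. For $k>0$ there are $k+1$ of them if $\fg=\fgl(m|n)$ or $\fsl(m|n)$, two if $\fg=\osp(2k|2n)$, and one in all other cases.

The root hyperplanes divide the real vector space $\{h\in\fh\mid \alpha(h)\in\mathbb R\text{ for all }\alpha\in\Delta\}$ into chambers. By a \emph{Borel subalgebra} we mean the subalgebra $\fb=\fh\oplus\fn$ attached to any of these chambers; its even part is allowed to vary. We write $\Delta^+$ and $\rho=\rho_0-\rho_1$ for the positive roots and the Weyl vector of $\fb$. The simple roots are linearly independent, $(\rho,\alpha)=0$ for an isotropic simple root $\alpha$, and $(\rho,\rho)$ does not depend on $\fb$.

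\begin{lemma}\label{simple}
Every $A\in S$ consists of simple roots of some Borel subalgebra.
\end{lemma}

\begin{proof}
By Lemma \ref{orbits}(2) there is a real $h$ such that the roots vanishing on $h$ are exactly those in $A\cup -A$. Move $h$ slightly, so that the roots of $A$ become positive. If $\alpha\in A$ were a sum of two positive roots, both would vanish on $h$ and hence lie in $A$. This contradicts linear independence.
\end{proof}

Let $Z$ be the center of $U(\fg)$. We say that a module \emph{admits the central character} $\chi$ if every $z\in Z$ acts by the scalar $\chi(z)$. For $\nu\in\fh^*$ let $\chi_\nu$ be the central character of the Verma module with highest weight $\nu-\rho$. It does not depend on $\fb$. Let $\Delta_\nu$ be the set of isotropic roots orthogonal to $\nu$. The largest cardinality of a set $A\in S$ with $A\subset\Delta_\nu$ depends only on $\chi_\nu$. It is called the \emph{degree of atypicality} of $\nu$ and of $\chi_\nu$. Furthermore,
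\begin{equation}\label{line}
\chi_{\nu+t\beta}=\chi_\nu\qquad\text{for }\beta\in\Delta_\nu,\ t\in\CC ,
\end{equation}
see \cite[Section 5]{DS} or \cite[Chapter 13]{Mus}.

\begin{theorem}[{\cite[Theorem 5.3]{DS}, \cite[Theorem 6.3]{GHSS}}]\label{upper}
If $M$ admits a central character of degree of atypicality $k$, then $X_M\subset\bar X_k$.
\end{theorem}

We will also need two elementary lemmas on differentials. For an operator $D$ on a space $C$ with $D^2=0$ we write $H(C,D)=\Ker D/DC$, and we call $C$ \emph{acyclic} if this space is zero. All graded spaces are direct sums of their components.

\begin{lemma}\label{filt}
Let $C=\bigoplus_{j\ge0}C^j$ be a complex with differential $d$ of degree $1$. Let $D=d+\delta+\delta'$, where $\delta$ has degree $0$ and anticommutes with $d$, $\delta'$ has degree $-1$, and $D^2=0$. Then $C$ has a canonical exhaustive increasing filtration by $D$-stable subspaces whose successive quotients are alternately $(H^j(C,d),\delta)$, $j=0,1,\dots$, and acyclic spaces. In particular, $H(C,d)=0$ implies $H(C,D)=0$.
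\end{lemma}

\begin{proof}
Let $B^j\subset Z^j\subset C^j$ be the coboundaries and cocycles of $d$. The subspaces
\[
0\subset Z^0\subset C^0\oplus B^1\subset C^0\oplus Z^1\subset C^0\oplus C^1\oplus B^2\subset\cdots
\]
are $D$-stable. The quotients are $H^j(C,d)$ and $C^j/Z^j\oplus B^{j+1}$. In a quotient of the second kind, the component of $D$ from the first summand to the second is bijective. So a cycle can be changed by a boundary into a cycle lying in the first summand, and such a cycle is zero.
\end{proof}

\begin{lemma}\label{count}
\begin{enumerate}
\item Let $T$ be an operator on a space $V$ of at most countable dimension. If $T-a$ is bijective for all $a\in\CC$, then $V=0$.
\item Let $K$ be a free $\CC[t_1,\dots,t_r]$-module of at most countable rank with a $\CC[t_1,\dots,t_r]$-linear differential. If the fibers of $K$ at all points of $\CC^r$ are acyclic, then $K$ is acyclic.
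\end{enumerate}
\end{lemma}

\begin{proof}
In (1), which is Dixmier's lemma, $V$ is a vector space over the field of rational functions in $T$, and this field has uncountable dimension over $\CC$. In (2), by induction on $r$, all the quotients $K/(t_r-a)K$ are acyclic. Hence every $t_r-a$ is bijective on the cohomology of $K$, and (1) applies.
\end{proof}

\section{The Casimir element and the main theorems}

Fix a Borel subalgebra $\fb^\circ$. The category $\cO$ consists of the finitely generated $\fg$-modules which are semisimple over $\fh$ and locally finite over $\fb^\circ$. It depends only on $\fb_0^\circ$, and it contains all finite-dimensional modules which are semisimple over $\fg_0$. A module in $\cO$ has finite-dimensional weight spaces and finite length over $\fg_0$. We define the \emph{degree of atypicality} of a non-zero $M\in\cO$ to be the largest degree of atypicality of its composition factors.

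Let $\Omega\in Z$ be the quadratic Casimir element defined by the form $(\cdot,\cdot)$.

\begin{theorem}\label{main}
Let $M\in\cO$ be a non-zero module of degree of atypicality $k$. Assume that $\Omega$ is diagonalizable on $M$. Then there exists $A\in S$ with $|A|=k$ such that
\[
\overline{\Phi(A)}\subset G_0X_M\subset\bar X_k .
\]
In particular, the largest rank of an element of $X_M$ is exactly $k$.
\end{theorem}

\begin{corollary}\label{equal}
Let $M$ be as in Theorem \ref{main}. If $\fg$ is exceptional, or if $\fg=\osp(m|2n)$ with $m\neq 2k$, then $G_0X_M=\bar X_k$. If in addition $M$ is finite-dimensional, then $X_M=\bar X_k$.
\end{corollary}

Indeed, $\bar X_k$ is irreducible in these cases. The assumption on $\Omega$ cannot be omitted, since $X_M=\{0\}$ for every non-zero projective module $M$. The following example shows that the conclusion of Theorem \ref{main} is the best possible for every central character.

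\begin{example}\label{sharp}
Let $M$ be a Verma module for a Borel subalgebra $\fb=\fh\oplus\fn$, with degree of atypicality $k$. By PBW, $M$ is free over $\CC[x]/(x^2)$ for $x\in X\setminus\fn_1$. Thus $X_M\subset\fn_1$.

For $\fgl(m|n)$ or $\fsl(m|n)$ consider the standard grading $\fg=\fg(-1)\oplus\fg(0)\oplus\fg(1)$ and take $\fn_1=\fg(1)$. For $\osp(2k|2n)$ take $\fn_1=F\otimes\CC^{2n}$, where $F\subset\CC^{2k}$ is a maximal isotropic subspace; here the two orbits of rank $k$ correspond to the two families of such subspaces. In both cases $\fn_1$ meets only one orbit of rank $k$. Hence $G_0X_M$ contains exactly one irreducible component of $\bar X_k$.
\end{example}

\begin{remark}
If $\bar X_k$ is reducible and $M$ is irreducible and finite-dimensional, then all components occur by \cite{DS,Ser}. Example \ref{sharp} shows that this requires more than a central character, and we do not reprove it. We also leave open whether, for $\fgl(m|n)$ and $M$ as in Theorem \ref{main}, the set $G_0X_M$ is always a union of irreducible components of $\bar X_k$.
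\end{remark}

Every irreducible module admits a central character. Nevertheless, Theorem \ref{main} does not extend to all irreducible modules.

\begin{theorem}\label{whit}
Let $\fg=\fgl(m|n)$ or $\osp(m|2n)$ have defect $k\geq 2$. There exists an irreducible $\fg$-module $L$ of degree of atypicality $k$ such that, for every $x\in X_L$, both off-diagonal blocks of the matrix $x$ have rank at most $1$. In particular $G_0X_L\neq\bar X_k$. Moreover, $X_L\subset\bar X_2$ for $\fgl(m|n)$ and $X_L\subset\bar X_1$ for $\osp(m|2n)$.
\end{theorem}

Recall that $M_x$ is a module over $\fg_x=\Ker(\ad x)/[x,\fg]$. If $\fg=\fgl(m|n)$ and $x$ has rank $r$, then $\fg_x\cong\fgl(m-r|n-r)$. Following Gorelik \cite{GorDepth}, define the \emph{depth} of a non-zero module recursively. It is $0$ if $X_M=\{0\}$, and otherwise
\[
\depth M=\max\{\rank x+\depth M_x\mid 0\neq x\in X_M\}.
\]
For an irreducible finite-dimensional module the depth equals the degree of atypicality by the theorem of Duflo and Serganova. In this form the theorem needs no restriction on the irreducible module.

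\begin{theorem}\label{depth}
Let $L$ be any irreducible $\fgl(m|n)$-module, with degree of atypicality $k$. Then $\depth L=k$. In particular, $X_L=\{0\}$ if and only if $L$ is typical.
\end{theorem}

We begin the proof of Theorem \ref{main} with a reduction. The inclusion $G_0X_M\subset\bar X_k$ follows from Theorem \ref{upper} applied to the composition factors. For the other inclusion we may replace $M$ by an indecomposable direct summand of degree of atypicality $k$. Then all composition factors have the same central character, and the weights lie in one coset of $\ZZ\Delta$. The parity of roots extends to a homomorphism $\ZZ\Delta\to\ZZ/2\ZZ$, so indecomposability also implies that each weight space is purely even or purely odd. Finally,
\begin{equation}\label{scalar}
\Omega\text{ acts on }M\text{ by a scalar, which we write as }c-(\rho,\rho).
\end{equation}
We keep these assumptions in Sections 4--7.

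\section{Cohomology of nilradicals}

Let $\fb=\fh\oplus\fn$ be any Borel subalgebra, and let $A=\{\alpha_1,\dots,\alpha_r\}\in S$ be a set of simple roots of $\fb$, possibly empty. Choose $h\in\fh$ on which the roots of $A$ vanish and the other simple roots take the value $1$. Let $\fl$ be the centralizer of $h$, and let $\fu$ be the sum of the eigenspaces of $\ad h$ with positive eigenvalues. By Lemma \ref{orbits}(2),
\[
\fl=\fh\oplus\bigoplus_{i=1}^r(\CC x_i\oplus\CC y_i),\qquad x_i\in\fg_{\alpha_i},\quad y_i\in\fg_{-\alpha_i}.
\]
The only non-zero brackets of these odd elements are the $[x_i,y_i]$, and $[x_i,y_i]$ acts on a vector of weight $\mu$ by a multiple of $(\mu,\alpha_i)$. Note that $\fu_0=\fn_0$.

Consider the cochain complex
\[
C^\bullet(\fu,M)=\Lambda(\fu_0^*)\otimes\Sym(\fu_1^*)\otimes M .
\]
We give the generators of the first factor odd parity and those of the second factor even parity. Then the differential $d$ is odd and supercommutes with the natural action of $\fl$.

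We use the formula for the Kostant Laplacian. Identify $\fu^*$ with the opposite nilradical, and let $\partial$ be the homology differential of the latter, suitably normalized. It is an odd operator of degree $-1$ which supercommutes with $\fl$, and
\[
\partial^2=0,\qquad d\partial+\partial d=\Omega_\fl+2\rho_\fu-1\otimes\Omega .
\]
Here $\Omega_\fl$ is the Casimir element of $\fl$, the weight $\rho_\fu=\rho+\frac12\sum_i\alpha_i$ is identified with an element of $\fh$ by the form, and both act through the $\fl$-module structure of the complex. The formula is due to Kostant \cite{Kos61} for Lie algebras; for superalgebras see \cite[Theorem 4.2]{Cou}. It is an identity between operators with coefficients in $U(\fg)$, namely the formula for the square of the cubic Dirac operator (see \cite[Section 3.1]{NSS}), so it holds for every module $M$.

After rescaling the $y_i$, the element $\Omega_\fl+2\rho_\fu$ acts on vectors of weight $\mu$ as $(\mu+2\rho,\mu)+\sum_iy_ix_i$. Therefore, by \eqref{scalar}, on the weight space $C^\bullet(\fu,M)_\mu$ we have
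\begin{equation}\label{laplace}
d\partial+\partial d=(\mu+\rho,\mu+\rho)-c+\sum_{i=1}^r y_ix_i .
\end{equation}

Write $\sch M=\sum_\mu(\sdim M_\mu)e^\mu$, and put
\[
P=\sch M\prod_{\alpha\in\Delta_0^+(\fb^\circ)}(e^{\alpha/2}-e^{-\alpha/2}),\qquad
Q=\prod_{\beta\in\Delta_1^+(\fb^\circ)}(e^{\beta/2}-e^{-\beta/2}).
\]
Replacing $\fb^\circ$ by $\fb$ in these products would change $P$ and $Q$ only by signs.

\begin{lemma}\label{even}
The space $H^\bullet(\fn_0,M)$ is finite-dimensional, and its supercharacter is $\pm e^{-\rho_0}P$. In particular, $P$ is a finite sum.
\end{lemma}

\begin{proof}
The complex $\Lambda(\fn_0^*)\otimes M$ has finite-dimensional weight spaces, and its supercharacter is $\pm e^{-\rho_0}P$. Since $M$ has finite length over $\fg_0$, the Casselman--Osborne lemma \cite{CO} shows that only finitely many weights occur in the cohomology.
\end{proof}

Consider the ring of formal series supported in finitely many translates of $-\ZZ_{\ge0}\Delta^+$. The element $Q$ is invertible in this ring. Let
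\[
F_\fb=\sum_\nu F_\fb(\nu)e^\nu=\pm\, e^{-\rho_1}P\prod_{\beta\in\Delta_1^+}(1-e^{-\beta})^{-1}
\]
be the resulting expansion of $P/Q$. Thus the series $F_\fb$ for different $\fb$ are expansions of one fraction.

\begin{lemma}\label{euler}
Every eigenspace of $h$ in $H^\bullet(\fu,M)$ is finite-dimensional, and
\begin{equation}\label{eulerf}
F_\fb=\pm\, e^{\rho}\,\sch H^\bullet(\fu,M)\prod_{i=1}^r(1-e^{-\alpha_i})^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence for the subalgebra $\fu_0\subset\fu$ converges to $H^\bullet(\fu,M)$ and has
\[
E_1^{p,q}=H^q(\fu_0,\Sym^p(\fu_1^*)\otimes M).
\]
The $\fu_0$-module $\Sym^p(\fu_1^*)$ has a finite $\fh$-stable filtration with trivial quotients. Hence $E_1^{p,\bullet}$ is finite-dimensional, and each of its weights is a weight of $H^\bullet(\fu_0,M)$ minus a sum of $p$ roots of $\fu_1$. Every root of $\fu$ is at least $1$ on $h$, so a given eigenvalue of $h$ occurs for only finitely many $p$. This proves the first statement. The same filtration and Lemma \ref{even} give
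\[
\sch H^\bullet(\fu,M)=\sch E_1=\pm\, e^{-\rho_0}P\prod_{\beta\in\Delta_1^+\setminus A}(1-e^{-\beta})^{-1},
\]
which is \eqref{eulerf}.
\end{proof}

\begin{corollary}\label{quadric}
If $F_\fb(\nu)\neq0$ for some $\fb$, then $(\nu,\nu)=c$.
\end{corollary}

\begin{proof}
Take $A=\varnothing$. By \eqref{eulerf} the weight $\nu-\rho$ occurs in $H^\bullet(\fn,M)$. By \eqref{laplace} the scalar $(\nu,\nu)-c$ annihilates this weight space.
\end{proof}

\section{Reduction to the case of simple roots}

We now compare the series $F_\fb$ for different $\fb$. Expansions of a character with respect to different Borel subalgebras are also used by Gorelik and Kac in \cite{GK}.

\begin{lemma}\label{wall}
Let the chambers of $\fb$ and $\fb'$ be adjacent, and suppose that $F_\fb(\nu)\neq F_{\fb'}(\nu)$. Then their common wall is defined by a root $\beta\in\Delta_\nu$, and $F_\fb(\nu+j\beta)\ne F_{\fb'}(\nu+j\beta)$ for all $j\in\ZZ$.
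\end{lemma}

\begin{proof}
The expansion $F_\fb$ depends only on $\Delta_1^+$. So the wall is defined by an odd root $\beta$, and $\pm\beta$ are the only odd roots which change sign. The other factors of $Q$ are inverted in the same way for $\fb$ and for $\fb'$. Therefore
\[
(1-e^{-\beta})(F_\fb-F_{\fb'})=0,
\]
that is, the coefficients of $F_\fb-F_{\fb'}$ are constant along $\nu+\ZZ\beta$. By Corollary \ref{quadric}, $(\nu+j\beta,\nu+j\beta)=c$ for all $j\in\ZZ$. Hence $(\beta,\beta)=(\nu,\beta)=0$.
\end{proof}

\begin{theorem}\label{tame}
There exist a Borel subalgebra $\fb$, a set $A\in S$ consisting of $k$ simple roots of $\fb$, and a weight $\nu$ orthogonal to $A$, such that $F_\fb(\nu)\neq0$.
\end{theorem}

\begin{proof}
Consider the pairs $(\fb,\nu)$ such that $F_\fb(\nu)\ne0$ and $\nu$ has degree of atypicality $k$. Such pairs exist. Indeed, take $\fb=\fb^\circ$ and a maximal weight $\lambda$ of $M$. Then $\lambda$ is the highest weight of a composition factor, and $F_{\fb}(\lambda+\rho)=\pm\dim M_\lambda$.

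Choose a pair $(\fb,\nu)$ for which $|\Delta_\nu|$ is minimal. Choose $A\in S$ with $A\subset\Delta_\nu$ and $|A|=k$. After changing signs we may assume that $A\subset\Delta^+(\fb)$. By Lemma \ref{simple}, $A$ consists of simple roots of some $\fb'$. The roots of $A$ are positive for both $\fb$ and $\fb'$. So a generic segment from the first chamber to the second crosses one wall at a time, and none of these walls is defined by a root of $A$. It suffices to show that the coefficient of $e^\nu$ does not change along this segment.

Suppose that it changes at some wall. By Lemma \ref{wall} the wall is defined by a root $\beta\in\Delta_\nu$, and every $\nu+j\beta$ has a non-zero coefficient in one of the two adjacent expansions. By \eqref{line} all these weights have degree of atypicality $k$. For all but finitely many $j$ we have
\[
\Delta_{\nu+j\beta}=\{\gamma\in\Delta_\nu\mid(\gamma,\beta)=0\}.
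\]
The minimality of $|\Delta_\nu|$ now shows that $\beta$ is orthogonal to $\Delta_\nu$, and in particular to $A$. Since the degree of atypicality of $\nu$ is $|A|$, the root $\beta$ lies in the span of $A$. By Lemma \ref{orbits}(2), $\beta\in A\cup-A$. This contradicts the choice of the segment.
\end{proof}

\section{A complex over the Weyl algebra}

Fix $\fb$, $A=\{\alpha_1,\dots,\alpha_k\}$ and $\nu$ as in Theorem \ref{tame}, and use the notation of Section 4. Put
\[
C=\bigoplus_{\mu\in\nu-\rho+\ZZ A}C^\bullet(\fu,M)_\mu .
\]
This is a direct summand of $C^\bullet(\fu,M)$ with respect to $d$, $\partial$ and $\fl$. For every weight $\mu$ of $C$ we have $(\mu,\alpha_i)=0$, and $(\mu+\rho,\mu+\rho)=(\nu,\nu)=c$ by Corollary \ref{quadric}. Hence the elements of $\fl_1$ anticommute on $C$, and \eqref{laplace} becomes
\begin{equation}\label{homot}
d\partial+\partial d=-\sum_{i=1}^kx_iy_i .
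\end{equation}
The element $h$ acts on $C$ by a scalar. So Lemma \ref{euler} and the inequality $F_\fb(\nu)\ne0$ give
\begin{equation}\label{finite}
\dim H(C,d)<\infty,\qquad \sch H(C,d)\neq0 .
\end{equation}
For $z\in\fl_1$ we have $(d+z)^2=0$ on $C$. Let
\[
Y=\{z\in\fl_1\mid H(C,d+z)\neq0\}.
\]
The aim of this section is the following statement.

\begin{theorem}\label{lagr}
The set $Y$ contains a subspace $\CC z_1\oplus\dots\oplus\CC z_k$ with $z_i\in\{x_i,y_i\}$.
\end{theorem}

Let $R=\CC[\xi_1,\eta_1,\dots,\xi_k,\eta_k]$ be the ring of functions on $\fl_1$, where $\xi_i,\eta_i$ are dual to $x_i,y_i$. On $C\otimes R$ we have the differential
\[
\bar D=d+\sum_i(x_i\otimes\xi_i+y_i\otimes\eta_i).
\]

\begin{lemma}\label{supp}
The $R$-module $H(C\otimes R,\bar D)$ is finitely generated, and its support is $Y$. The set $Y$ is a closed cone, stable under the maps $x_i\mapsto q_ix_i$, $y_i\mapsto q_i^{-1}y_i$ for all $q\in(\CC^*)^k$.
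\end{lemma}

\begin{proof}
Apply Lemma \ref{filt} to $C\otimes R$, graded by the degree in $C$. The quotients of the filtration which may fail to be acyclic are the modules $H^j(C,d)\otimes R$. By \eqref{finite} they are finitely generated and almost all zero. This proves finite generation.

Let $f_1,\dots,f_{2k}$ be affine coordinates on $\fl_1$ centered at a point $z$, and put $K_s=C\otimes R/(f_1,\dots,f_s)$. We have periodic exact sequences
\[
\cdots\to H(K_{s-1})\xrightarrow{f_s}H(K_{s-1})\to H(K_s)\to H(K_{s-1})\to\cdots .
\]
So all $H(K_s)$ are finitely generated. By Nakayama's lemma, the localization of $H(K_s)$ at $z$ vanishes if and only if that of $H(K_{s-1})$ does. Since $K_{2k}=(C,d+z)$, the support of $H(K_0)$ is $Y$.

Finally, $\bar D$ is homogeneous for the total degree in $C\otimes R$ and preserves weights. This gives the invariance of the support.
\end{proof}

Let $\cD$ be the Weyl algebra with generators $a_i,b_i$, $1\le i\le k$, and relations
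\[
[a_i,b_j]=\delta_{ij},\qquad [a_i,a_j]=[b_i,b_j]=0 .
\]
Let $\cD_p$ be the span of the products of at most $p$ generators. We identify $\gr\cD$ with $R$ so that $a_i,b_i$ have the symbols $\xi_i,\eta_i$. On the right $\cD$-module $\cK=C\otimes\cD$ consider
\[
D=d+\partial+\sum_i(x_i\otimes a_i+y_i\otimes b_i),
\]
where $a_i$ and $b_i$ act by left multiplication. The last sum is the Dirac operator of Huang and Pand\v zi\'c \cite{HP} for $\fl$. Perturbations of the cubic Dirac operator by self-commuting elements of $\fl$ were studied by Schmidt \cite{SchDirac}. By \eqref{homot},
\[
D^2=d\partial+\partial d+\sum_ix_iy_i\otimes[a_i,b_i]=0 .
\]

\begin{lemma}\label{charvar}
The right $\cD$-module $H(\cK,D)$ is finitely generated, and its characteristic variety is contained in $Y$.
\end{lemma}

\begin{proof}
Put $\cK_p=\sum_jC^j\otimes\cD_{p-j}$. This filtration is exhaustive, $\cK_{-1}=0$, and $D\cK_p\subset\cK_{p+1}$. Since $\partial\cK_p\subset\cK_{p-1}$, the induced differential on $\gr\cK=C\otimes R$ is $\bar D$. For the induced filtrations we have
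\[
\bar D(\gr\cK)\subset\gr(D\cK)\subset\gr(\Ker D)\subset\Ker\bar D .
\]
Hence $\gr H(\cK,D)=\gr(\Ker D)/\gr(D\cK)$ is a subquotient of the $R$-module $H(C\otimes R,\bar D)$. It remains to use Lemma \ref{supp}.
\end{proof}

\begin{lemma}\label{nonzero}
$H(\cK,D)\neq0$.
\end{lemma}

\begin{proof}
Right multiplication by $b_i$ commutes with $D$ and is injective on $\cK/\sum_{j<i}\cK b_j$. So if $\cK$ were acyclic, then by induction the quotient
\[
\cK\Big/\sum_{i=1}^k\cK b_i=C\otimes\CC[a_1,\dots,a_k]
\]
would be acyclic too. Give $a_i$ the weight $-\alpha_i$ and $b_i$ the weight $\alpha_i$. Then $D$ is odd and preserves weights. By \eqref{finite} the weight spaces of $H(C,d)\otimes\CC[a_1,\dots,a_k]$ are finite-dimensional. By Lemma \ref{filt}, the cohomology of the quotient has the supercharacter
\[
\sch H(C,d)\prod_{i=1}^k(1-e^{-\alpha_i})^{-1},
\]
and this is not zero by \eqref{finite}.
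\end{proof}

\begin{proof}[Proof of Theorem \ref{lagr}]
By Lemmas \ref{charvar} and \ref{nonzero} the characteristic variety of $H(\cK,D)$ is a non-empty subset of $Y$. Let $Y'$ be one of its irreducible components. Gabber's theorem \cite{Gab} states that the ideal of such a component is closed under the Poisson bracket of $\gr\cD$. Since $\{\xi_i,\eta_i\}=1$, this ideal cannot contain both $\xi_i$ and $\eta_i$. As $Y'$ is irreducible, it contains a point $z$ with $(\xi_i(z),\eta_i(z))\ne(0,0)$ for all $i$.

Put $z_i=x_i$ if $\xi_i(z)\neq0$, and $z_i=y_i$ otherwise. Let $c_1,\dots,c_k,t\in\CC^*$. There is an element of the torus of Lemma \ref{supp} which takes $z$ to a point $z(t)\in Y$ whose coordinate along each $z_i$ is $tc_i$. The other coordinates of $z(t)$ are constant multiples of $t^{-1}$. Since $Y$ is a closed cone, it contains
\[
\lim_{t\to\infty}t^{-1}z(t)=\sum_ic_iz_i .
\]
These points are dense in $\CC z_1\oplus\dots\oplus\CC z_k$.
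\end{proof}

\section{Averaging and the proof of Theorem \ref{main}}

It remains to pass from $Y$ to $X_M$. Some care is needed, because the complex $C^\bullet(\fu,M)$ is unbounded and the eigenvalues of $h$ on $M$ need not be bounded above. We therefore average over the unipotent group $N=\exp\fu_0$. The complex used for this is the one by which Duflo and Vergne \cite{DV} describe the derived Zuckerman functor.

\begin{lemma}\label{aver}
Let $z\in X\cap\fl_1$. If $M_{\Ad_gz}=0$ for all $g\in N$, then $C^\bullet(\fu,M)$ is acyclic with respect to $d+z$.
\end{lemma}

\begin{proof}
Grade $\fg$ and $M$ by the eigenvalues of $h$, and call this grading the \emph{level}. The levels of $M$ lie in one coset of $\ZZ$, and after a shift we regard them as integers. The ring $\CC[N]\cong\Sym(\fu_0^*)$ is graded by non-positive levels.

Let $\tilde M=\CC[N]\otimes M$ be the space of polynomial maps $f\colon N\to M$. The superalgebra $\fq=\fu\oplus\CC z$ acts on it by
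\[
(y\cdot f)(g)=\Ad_g(y)f(g).
\]
Let $\theta$ be the action of $\fu_0$ on $\tilde M$ given by the tensor product of the left regular representation and $M$. The map $g\mapsto\Ad_g(y)$ is an $N$-invariant element of $\CC[N]\otimes\fg$, so the two actions commute. Both are compatible with levels. Let $V$ be the cochain complex of $\fu_0$ with coefficients in $(\tilde M,\theta)$. It is a bounded complex of $\fq$-modules. The map $f\mapsto f(1)$ on $V^0=\tilde M$ defines a surjective morphism $V\to M$ of complexes of $\fq$-modules. We need three properties of $V$.

(a) \emph{Each $V^j$ is acyclic with respect to $z$.} Indeed, $V^j$ is a sum of copies of $\tilde M$. The operator $z$ on $\tilde M$ is $\CC[N]$-linear, and its fiber at $g$ is $(M,\Ad_gz)$. So Lemma \ref{count}(2) applies.

(b) \emph{The complex $V$ is exact in all sufficiently high levels.} Indeed, $\CC[N]$ is a union of finite-dimensional graded $\fu_0$-submodules, and their composition factors are trivial modules of non-positive level. So no level of $H^\bullet(V)$ exceeds the highest level of $H^\bullet(\fu_0,M)$. The latter space is finite-dimensional by Lemma \ref{even}.

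(c) \emph{The map of total complexes $C^\bullet(\fu,V)\to C^\bullet(\fu,M)$ is a quasi-isomorphism.} To a cochain $\varphi\in C^j(\fu,\tilde M)$ assign the polynomial map $\varphi'\colon N\to C^j(\fu,M)$ given by
\[
\varphi'(g)(u_1,\dots,u_j)=\varphi(\Ad_g^{-1}u_1,\dots,\Ad_g^{-1}u_j)(g).
\]
This identifies $C^\bullet(\fu,\tilde M)$ with the complex $\CC[N]\otimes C^\bullet(\fu,M)$ with differential $1\otimes d$. The action $\theta$ becomes the tensor product of the left regular representation and the natural action of $\fu_0$ on $C^\bullet(\fu,M)$. The natural action is trivial on cohomology. Hence the double complex $C^\bullet(\fu,V)$ has a spectral sequence with
\[
E_2=H^\bullet(\fu_0,\CC[N])\otimes H^\bullet(\fu,M).
\]
The first factor is the algebraic de Rham cohomology of the affine space $N$, so it consists of the constants. Thus evaluation at $1$ induces an isomorphism on $E_2$, which proves (c).

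Let $d$ also denote the total differential of $C^\bullet(\fu,V)$. By (c) and Lemma \ref{filt}, the kernel of the surjection $C^\bullet(\fu,V)\to C^\bullet(\fu,M)$ is acyclic with respect to $d+z$. So it suffices to show that $C^\bullet(\fu,V)$ is acyclic with respect to $d+z$.

Let $T$ be its component of level $t$. Let $T'\subset T$ be spanned by the elements $\varphi\otimes v$ in which $\varphi\in\Lambda(\fu_0^*)\otimes\Sym(\fu_1^*)$ has level at most $-p$. This subspace is stable under $d$ and $z$, and it involves only components of $V$ of level at least $t+p$. For large $p$ these components are exact by (b). Then $T'$ is acyclic with respect to $d$, and hence with respect to $d+z$ by Lemma \ref{filt}.

The quotient $T/T'$ has only finitely many non-zero cohomological degrees. In each of them it is a level component of a tensor product with $\tilde M$, so it is acyclic with respect to $z$ by (a). Filtering by the cohomological degree, we see that $T/T'$ is acyclic with respect to $d+z$. Hence so is $T$.
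\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z_1,\dots,z_k$ be as in Theorem \ref{lagr}, and let $A'\in S$ be the set of their roots. Every $z\in\bigoplus_{\alpha\in A'}\fg_\alpha$ lies in $X\cap Y$. Since $C$ is a direct summand of $C^\bullet(\fu,M)$, the latter is not acyclic with respect to $d+z$. By Lemma \ref{aver}, $z\in G_0X_M$. Now Lemma \ref{orbits}(3) gives $\overline{\Phi(A')}\subset G_0X_M$.
\end{proof}

\section{Application to Jordan blocks of the Casimir element}

By Theorem \ref{main}, a small associated variety forces $\Omega$ to have a non-trivial Jordan block.

\begin{corollary}
Let $M\in\cO$ have degree of atypicality $k>0$. Then $\Omega$ is not diagonalizable on $M$ in each of the following cases:
\begin{enumerate}
\item $M$ has finite projective dimension in $\cO$;
\item $M$ is projective in the category of finite-dimensional modules which are semisimple over $\fg_0$;
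\item $M$ is a direct summand of $M'\otimes M''$, where $M',M''\in\cO$, one of them is finite-dimensional, and one of them has degree of atypicality less than $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Projective objects of both categories are direct summands of modules induced from $\fg_0$, and such modules have zero fibers at all $x\ne0$ \cite[Lemma 2.2]{DS}. If two terms of a short exact sequence have zero fiber at $x$, then so does the third. Hence $X_M=\{0\}$ in the first two cases. In the third case $X_M\subset X_{M'}\cap X_{M''}\subset\bar X_{k-1}$ by Theorem \ref{upper}. Thus $X_M$ has no element of rank $k$, and Theorem \ref{main} applies.
\end{proof}

\section{Whittaker modules and the proof of Theorem \ref{whit}}

Let $E=E_0\oplus E_1$ be the standard representation of $\fg$, and use the supertrace form. We have an orthogonal decomposition $\fg_0=\fa'\oplus\fa$, where $\fa'$ acts on $E_0$, and $\fa$ is $\fgl(E_1)$ or $\mathfrak{sp}(E_1)$. Choose a basis of $E_1$ in which the upper triangular matrices of $\fa$ form a Borel subalgebra. Let $\fm$ be its nilradical, and let $f\in\fa$ be a sum of non-zero root vectors for the negatives of the simple roots. The non-zero entries of $f$ are exactly those just below the diagonal. The functional $\zeta=(f,\cdot)$ is a non-singular character of $\fm$.

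By Kostant \cite[Section 3]{Kos78}, there is an irreducible $\fa$-module $K$ with the following properties. The space of Whittaker vectors
\[
\{v\in K\mid uv=\zeta(u)v\text{ for all }u\in\fm\}
\]
is one-dimensional, the operators $u-\zeta(u)$ for $u\in\fm$ are locally nilpotent, and the annihilator of $K$ is generated by the kernel of the central character of the trivial $\fa$-module. Let $\fa'$ act on $K$ by zero, and put
\[
I=U(\fg)\otimes_{U(\fg_0)}K .
\]
As a $\fg_0$-module, $I\cong\Lambda(\fg_1)\otimes K$.

\begin{lemma}
The module $I$ has an irreducible quotient $L$ with the same central character as the trivial $\fg$-module.
\end{lemma}

\begin{proof}
The $\fm$-module $\Lambda(\fg_1)$ has a finite filtration with trivial one-dimensional quotients. So the space of Whittaker vectors in $I$ is finite-dimensional. Since $I$ is generated by a Whittaker vector, $\End_\fg(I)$ is finite-dimensional. Hence the annihilator $J$ of $I$ in $Z$ has finite codimension.

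An element of $J$ kills $1\otimes K$. As $U(\fg)$ is free over $U(\fg_0)$, this element lies in the left ideal generated by the annihilator of $K$ in $U(\fg_0)$. Therefore it kills the trivial module. So the trivial central character is a character of the finite-dimensional algebra $Z/J$, and the corresponding idempotent cuts out a non-zero direct summand of $I$. This summand is cyclic, and we take for $L$ any of its irreducible quotients.
\end{proof}

The associated variety of the trivial module is $X$. By Theorem \ref{upper} the degree of atypicality of $L$ is therefore the defect of $\fg$.

\begin{proof}[Proof of Theorem \ref{whit}]
Let $x\in X_L$. The elements of $[x,\fg_1]$ commute with $x$ and act on $L_x$ by zero. Let $\fk$ be the projection of $[x,\fg_1]$ to $\fa$. We claim that $\zeta$ vanishes on $\fm\cap\fk$.

Let $u\in\fm\cap\fk$, and write $u'+u=[x,y]$ with $u'\in\fa'$ and $y\in\fg_1$. For $j\ge1$,
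\[
\str_E([x,y]^j)=\str_E\bigl[x,\,y[x,y]^{j-1}\bigr]=0 .
\]
Since $u$ is nilpotent, all powers of $u'$ have trace zero on $E_0$. So $u'$ is nilpotent, and it acts nilpotently on $\Lambda(\fg_1)\otimes K$. Hence $[x,y]-\zeta(u)$ is locally nilpotent on $L$, and therefore on $L_x$. As $L_x\ne0$, we obtain $\zeta(u)=0$.

Taking orthogonal complements in $\fa$, we get $f\in\fm^\perp+\fk^\perp$. So there exists $w\in(f+\fm^\perp)\cap\fk^\perp$. The space $\fm^\perp$ consists of upper triangular matrices. Therefore the kernel and the cokernel of $w$ on $E_1$ have dimension at most $1$.

On the other hand, $([w,x],y)=(w,[x,y])=0$ for all $y\in\fg_1$, and thus $[w,x]=0$. Since $w$ is zero on $E_0$, this means that $xE_0\subset\Ker(w|_{E_1})$ and $x(wE_1)=0$. So both blocks of $x$ have rank at most $1$. It remains to recall from \cite[Section 4]{DS} that the rank of $x$ is the sum of the ranks of the two blocks for $\fgl(m|n)$, and the rank of either block for $\osp(m|2n)$. In both cases $\bar X_k$ contains elements with a block of rank $2$.
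\end{proof}

\section{Proof of Theorem \ref{depth} for $\fgl(m|n)$}

In this section $\fg=\fgl(m|n)=\fg(-1)\oplus\fg(0)\oplus\fg(1)$. Let $e$ be a central element of $\fg_0$ such that $\ad e$ acts on $\fg(j)$ by $j$. Let $u_\pm\in U(\fg)$ be the product of the vectors in a root basis of $\fg(\pm1)$. The central elements in the next proof are obtained by a standard averaging over $\fg_1$, compare \cite{GorGhost}.

\begin{lemma}\label{top}
If $M$ admits an atypical central character, then $u_-u_+M=0$.
\end{lemma}

\begin{proof}
Let $\fp=\fg(0)\oplus\fg(1)$. For a polynomial $\varphi\ne0$, the element $u_+\varphi(e)$ is annihilated by $\ad\fg(1)$ and spans a $\fp$-module isomorphic to $\Lambda^{mn}\fg(1)$. The Kac module $U(\fg)\otimes_{U(\fp)}\Lambda^{mn}\fg(1)$ is dual to $U(\fg)\otimes_{U(\fp)}\CC$. So it contains a $\fg$-invariant vector, which spans its component of degree zero, namely $u_-\otimes\Lambda^{mn}\fg(1)$. It follows that
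\[
z_\varphi=\ad(u_-)\bigl(u_+\varphi(e)\bigr)\in Z .
\]

We claim that $\chi_\nu(z_\varphi)=0$ if $\nu$ is atypical. Choose a root $\alpha$ of $\fg(-1)$ orthogonal to $\nu$, and let $0\neq y\in\fg_\alpha$. The factors of $u_-$ anticommute, so $z_\varphi=[y,u]$ for some $u\in U(\fg)$ of weight $-\alpha$. Choose a Borel subalgebra for which $\alpha$ is simple, and let $v$ be the highest vector of the Verma module with highest weight $\nu-\rho$. Then $uv\in\fg_{-\alpha}v$, and $z_\varphi v=yuv=0$ because $(\nu-\rho,\alpha)=0$. This proves the claim. Thus every $z_\varphi$ annihilates $M$.

Expanding the iterated commutator and moving $\varphi(e)$ to the right, we get
\[
z_\varphi=\sum_{j=0}^{mn}w_j\,\varphi(e-j),\qquad w_0=u_-u_+ .
\]
Here the elements $w_j\in U(\fg)$ commute with $e$ and do not depend on $\varphi$. Choose a polynomial $p$ with $p(0)=1$ and $p(1)=\dots=p(mn)=0$, and write $p(s-t)=\sum_i\psi_i(s)\varphi_i(t)$. Then
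\[
\sum_i\psi_i(e)z_{\varphi_i}=\sum_jp(j)w_j=u_-u_+ ,
\]
and the lemma follows.
\end{proof}

The next statement is a version of Dade's lemma. Its proof adapts the argument of Benson, Carlson and Rickard \cite{BCR}, with Lemma \ref{count} in place of a field extension.

\begin{lemma}\label{dade}
Let $V$ be a finite-dimensional space, and let $M$ be a $\Lambda(V)$-module of at most countable dimension. If $M_x=0$ for all non-zero $x\in V$, then $M$ is free.
\end{lemma}

\begin{proof}
The case $\dim V\le1$ is clear. Let $\dim V\geq2$. By induction, $M$ is free over $\Lambda(\Ker\xi)$ for every non-zero $\xi\in V^*$. The groups $H^j=\Ext^j_{\Lambda(V)}(\CC,M)$ are computed by the complex $\Sym(V^*)\otimes M$. Multiplication by $\xi$ is injective on this complex, and the cokernel is the corresponding complex for $\Ker\xi$. Hence $\xi\colon H^1\to H^2$ is bijective for every $\xi\ne0$.

Take linearly independent $\xi,\eta\in V^*$. The operator $\xi^{-1}\eta-a=\xi^{-1}(\eta-a\xi)$ is bijective on $H^1$ for all $a\in\CC$. By Lemma \ref{count}(1), $H^1=0$. Since $\Lambda(V)$ is a finite-dimensional local Frobenius algebra, $M$ is injective and hence free.
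\end{proof}

Call a $\fg$-module \emph{finitely graded} if it has at most countable dimension and has a $\ZZ$-grading, compatible with that of $\fg$, with finitely many non-zero components.

\begin{theorem}\label{graded}
Let $M\neq0$ be a finitely graded module which admits a central character of degree of atypicality $k$. Then $\depth M=k$.
\end{theorem}

\begin{proof}
We use the following facts from \cite[Section 6]{DS}, see also \cite[Section 6]{GHSS}. The center $Z$ acts on $M_x$ through a homomorphism to the center of $U(\fg_x)$. For $\fgl(m|n)$ this homomorphism is surjective, and the dual map on central characters raises the degree of atypicality by $\rank x$. So if $M_x\neq0$, then $M_x$ admits a central character of degree of atypicality $k-\rank x$. By induction this gives $\depth M\le k$, with no assumption on the grading.

For the opposite inequality let $k>0$. Suppose that $M_x=0$ for all non-zero $x\in\fg(1)\cup\fg(-1)$. By Lemma \ref{dade}, $M$ is free over $\Lambda(\fg(1))$ and over $\Lambda(\fg(-1))$. Let $M'$ be the highest non-zero graded component of $M$. It is killed by $\fg(1)$, so $M'\subset u_+M$. By Lemma \ref{top}, $u_-M'=0$, and hence $M'\subset\fg(-1)M$. This is impossible for the highest component.

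Thus $M_x\neq0$ for some $x\in\fg(\pm1)$ of rank $r>0$. Since $x$ is homogeneous, $M_x$ is a finitely graded module over $\fg_x\cong\fgl(m-r|n-r)$. By induction on $k$ its depth is $k-r$. Therefore $\depth M\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
An irreducible module $L$ has at most countable dimension, so it admits a central character by Lemma \ref{count}(1). It is finitely generated over $U(\fg_0)$ and hence has an irreducible $\fg_0$-quotient $L'$, on which $e$ acts by a scalar. Therefore $L$ embeds in
\[
\Hom_{\fg_0}(U(\fg),L')\cong\Lambda(\fg_1^*)\otimes L' .
\]
On this module $e$ is diagonalizable, with finitely many eigenvalues which differ by integers. So $L$ is finitely graded, and Theorem \ref{graded} applies.
\end{proof}

\end{document}
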